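# The Martin boundary of a Lipschitz domain for Brownian motion with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Martin boundary, and all nonnegative harmonic functions, of $\Delta+\Delta^{\alpha/2}$ and related operators in an arbitrary bounded Lipschitz domain. The answer differs from the one for $\Delta$ and from the one for $\Delta^{\alpha/2}$. A boundary point may carry no minimal harmonic function, and it may carry a whole segment of Martin boundary points. We characterise both phenomena by integral tests involving only the classical torsion function.

## 1. Introduction and results

Let $d\ge2$ and $L=\Delta+N$, where
$$Nf(x)=\mathrm{p.v.}\!\int\big(f(x+h)-f(x)\big)j(h)\,dh,\qquad j(h)=\frac1{|h|^d\phi(|h|)} .$$
Here $\phi$ is positive, continuous and strictly increasing, and for some $0<\beta_1\le\beta_2<2$,
$$c^{-1}(R/r)^{\beta_1}\le\phi(R)/\phi(r)\le c\,(R/r)^{\beta_2},\qquad 0<r<R .$$
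The main example is $L=\Delta+\Delta^{\alpha/2}$ with $0<\alpha<2$.

Let $X$ be the Lévy process generated by $L$, and let $\tau_V$ be its exit time from $V$. A function $u\ge0$ on $\mathbb R^d$ is *harmonic* in an open set $O$ if $u(x)=\mathbb E_xu(X_{\tau_V})<\infty$ for all open $V\Subset O$ and $x\in V$.

Let $D$ be a bounded Lipschitz domain with Green function $G$ for $X$, and fix $x_0\in D$. For $z\in\partial D$, the *fibre* $\mathcal M_z$ is the set of subsequential limits of
$$M(\cdot,y)=G(\cdot,y)/G(x_0,y)\qquad\text{as }D\ni y\to z .$$
The Martin boundary is the union of the fibres, which turn out to be disjoint. It is *Euclidean* if every fibre is a single point. Let $H_z$ be the cone of nonnegative functions that are harmonic in $D$, zero off $D$, and continuous on $\mathbb R^d\setminus\{z\}$.

### Previous results

For Lipschitz domains, the Martin boundary is Euclidean and consists of minimal harmonic functions, both for $\Delta$ (Hunt–Wheeden [HW]) and for $\Delta^{\alpha/2}$ (Bogdan [B], Chen–Song [CS]). For $\Delta^{\alpha/2}$ and many other pure jump processes it is Euclidean for every bounded open set [BKK1, JK].

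With a Gaussian component, the corresponding theorem is known for $C^{1,1}$ sets (Chen–Kim–Song–Vondraček [CKSV1], Kim–Song–Vondraček [KSV]). Juszczyszyn and Kwaśnicki [JK] showed that ratios of harmonic functions can then fail to have boundary limits in the non-Lipschitz set $(-1,1)\setminus\{0\}$.

To my knowledge the Lipschitz case has remained open. The usual tool is the scale-invariant boundary Harnack principle (BHP). Chen and Wang [CW1] proved it under an interior cone condition with half-angle greater than $\arccos(1/\sqrt d)$, and showed that it fails in all other circular cones. Liang and Zhang [LZ] recently proved comparability with classical harmonic functions below the same slope threshold. The BHP valid in all open sets [BKK2, CW2] has scale-dependent constants.

### New results

Let $\sigma$ be the classical torsion function: $-\Delta\sigma=1$ in $D$ and $\sigma=0$ off $D$. Put $\sigma(z,t)=\sup_{B(z,t)}\sigma$ and
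$$I(z;\varepsilon)=\int_\varepsilon^1\frac{\sigma(z,t)}{\phi(t)}\frac{dt}t,\qquad J(z;\varepsilon,\varepsilon')=\int_\varepsilon^{\varepsilon'}\frac{t\,dt}{\sigma(z,t)} .$$
Write $I(z)=I(z;0)$ and $J(z)=J(z;0,1)$. Call $z\in\partial D$ *exceptional* if $I(z)<\infty$ and $J(z)=\infty$. We also need the following condition at $z$.

**(C)** There are $\zeta_i\in\partial D$ with $\zeta_i\to z$, and $0<\varepsilon_i<\varepsilon_i'\to0$, such that $\sup_iI(\zeta_i;\varepsilon_i)<\infty$ and $\inf_iJ(\zeta_i;\varepsilon_i,\varepsilon_i')>0$.

Finally put
$$P_z(x)=\int_DG(x,w)j(w-z)\,dw,\qquad \bar P_z=P_z/P_z(x_0).$$
We shall see that $P_z$ is finite exactly when $I(z)<\infty$. It is then a Green potential, and is not harmonic.

**Theorem 1.** *Let $D$ be any bounded Lipschitz domain and let $z\in\partial D$.*

1. *If $z$ is exceptional, then $H_z=\{0\}$. Otherwise $H_z$ consists of the multiples of one function $K_z$ with $K_z(x_0)=1$, and $M(\cdot,y)\to K_z$ as $y\to z$ nontangentially.*

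2. *The fibre over $z$ is as follows.*
   - *(a) If $I(z)=\infty$, then $\mathcal M_z=\{K_z\}$.*
   - *(b) If $I(z)<\infty$ and $J(z)=\infty$, then $\mathcal M_z=\{\bar P_z\}$.*
   - *(c) If $I(z)<\infty$ and $J(z)<\infty$, then $\mathcal M_z=\{(1-t)K_z+t\bar P_z:0\le t\le t_z\}$ for some $t_z\in[0,1]$. Moreover $t_z>0$ if and only if (C) holds at $z$.*

3. *Every $u\ge0$ that is harmonic in $D$ has the representation*
$$u(x)=\int_{D^c}\int_DG(x,y)j(y-w)\,dy\;u(w)\,dw+\int K_z(x)\,\mu(dz),\qquad x\in D,$$
*with a unique finite measure $\mu$ on the set of non-exceptional points.*

In particular, the $K_z$ are exactly the normalised minimal harmonic functions vanishing off $D$. The Martin boundary is Euclidean if and only if no point with $J(z)<\infty$ satisfies (C).

**Theorem 2.**

1. *If $D$ is convex, its Martin boundary is Euclidean. A point $z$ is exceptional if and only if the spherical section of the tangent cone at $z$ has first Dirichlet eigenvalue at least $2d$. For a cube, only the points of the open $(d-1)$-dimensional faces carry a minimal harmonic function.*

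2. *For every $d\ge2$ and every $L$ as above, there is a bounded Lipschitz domain with a boundary point of type (c) at which $t_z=1$. Its Martin boundary is not Euclidean.*

### Method

We start from the key idea of Wang's heat kernel estimates [W]. Near the boundary, the probability of escape is governed by a local Green function rather than by the mean exit time. This follows from Dynkin's formula and the Carleson estimate, without a BHP.

We turn this idea into a scale-invariant BHP with *two* terms, valid in every Lipschitz domain (Section 3). We then study the normalised occupation measure of $X$ started near $z$. Non-harmonic Martin points arise exactly when this measure develops an atom at $z$ (Section 5). A comparison with the Laplacian makes the resulting tests explicit (Section 4).

## 2. Preliminaries

Constants in $\lesssim$ and $\asymp$ depend only on $D,L,x_0$, unless a subscript shows a further dependence. In particular, they do not depend on the boundary point or the scale. The assumption on $\phi$ gives
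$$\int_{|h|<r}|h|^2j\lesssim\frac{r^2}{\phi(r)},\qquad\int_{|h|>r}j\lesssim\frac1{\phi(r)},\qquad\text{and}\qquad \frac1{\phi(r)}\lesssim r^{-2}\ \text{ for }r\le1 .$$
A *cutoff at scale $r\le 1$* is a smooth $\chi$ with $0\le\chi\le1$ and $|\nabla^2\chi|\lesssim r^{-2}$ that is constant outside a compact set. It satisfies $|N\chi|\lesssim1/\phi(r)$ and $|L\chi|\lesssim r^{-2}$.

**Geometry.** For $z\in\partial D$, choose orthonormal coordinates centred at $z$ in which $D$ agrees, in $B(z,R_0)$, with $\{x_d>\gamma(\tilde x)\}$. Here $\gamma$ is $\Lambda$-Lipschitz on $\mathbb R^{d-1}$, and $R_0,\Lambda$ do not depend on $z$. Put
$$\rho(x)=|(\tilde x,x_d-\gamma(\tilde x))|,\quad Q_r=\{\rho<r\},\quad A_r=z+re_d,\quad F_r=\overline B(A_r,\kappa r),$$
with $\kappa=1/(100(1+\Lambda))$. The function $\rho$ is $(1+\Lambda)$-Lipschitz and $\rho(x)\asymp|x-z|$. We write $Q_r(z)$ when the base point matters.

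Fix $\delta$ with $B(x_0,4\delta)\subset D$. All scales $r$ are at most a small fixed $r_0$. In particular, $Q_{32r_0}$ lies in $B(z,R_0)$ and misses $B(x_0,2\delta)$.

For an open set $O$, write $u\in\mathcal H(O)$ if $u\ge0$ on $\mathbb R^d$, and $u$ is harmonic in $D\cap O$, continuous on $O$, and zero on $O\setminus D$.

**Known facts.** We use the following.

**(F1)** [CK] For $r\le1$ we have $\mathbb E_x\tau_{B(x,r)}\asymp r^2$. If $u\ge0$ is harmonic in $B(x,2r)$, then $\sup_{B(x,r)}u\lesssim\inf_{B(x,r)}u$. If $u$ is also bounded, then $|u(y)-u(y')|\lesssim\|u\|_\infty(|y-y'|/r)^{\beta}$ on $B(x,r)$, for some fixed $\beta>0$. The transition density is at most $Ct^{-d/2}$. It is at least $c_at^{-d/2}$ when $t\le1$ and $|x-y|\le a\sqrt t$.

**(F2)** (Carleson estimate; [CKSV2, §4] for $\Delta+\Delta^{\alpha/2}$, and [W, Lemma 3.2, Proposition 3.3] in general.) If $u\in\mathcal H(B(z,2r))$ and $r$ is small, then $u\lesssim u(A_r)$ on $B(z,r)$. If $u\in\mathcal H(O)$ and $V\Subset O$, then $u(x)=\mathbb E_xu(X_{\tau_{D\cap V}})$.

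**(F3)** (Standard.) Let $V$ be bounded and open. Its Green function $G_V$ is symmetric, and harmonic in each variable off the diagonal. Dynkin's formula $\mathbb E_xf(X_{\tau_V})-f(x)=G_VLf(x)$ holds for $f\in C_b^2$. Off $\overline V$, the law of $X_{\tau_V}$ has density $w\mapsto G_V[j(\cdot-w)](x)$. Boundary points of $D$ are regular, so $G(x,\cdot)\in\mathcal H(\mathbb R^d\setminus\{x\})$. Also
$$s(x):=\mathbb E_x\tau_D=G1(x)$$
is continuous on $\mathbb R^d$ and zero off $D$.

We record four consequences.

First, *a locally bounded family of nonnegative harmonic functions is locally equicontinuous*. Indeed, fix a ball $B(x,a)$ compactly contained in the region of harmonicity, and let $t<a/2$. By (F1) and (F3), on $B(x,t)$ the function $u$ differs from the bounded harmonic function $\mathbb E_\cdot[(u1_{B(x,a)})(X_{\tau_{B(x,t)}})]$ by at most
$$Ct^2\int_{B(x,a)^c}u\,j(\cdot-x)\lesssim t^2a^{-2}u(x).$$
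Now use the Hölder estimate and take $t$ small.

Second, fix $a<a'<b'<b\le32$ and $t\in(a\vee0,b)$, where $a$ and $a'$ may be negative. Then
$$u\in\mathcal H(\{ar<\rho<br\})\quad\Longrightarrow\quad u\lesssim u(A_{tr})\ \text{ on }\{a'r\le\rho\le b'r\}.\tag{2.1}$$
Indeed, (F2) on balls whose radius is a small multiple of $r$ reduces the claim to points at distance $\gtrsim r$ from $\partial D$. Such points are joined to $A_{tr}$ by Harnack chains of bounded length, because $D\cap\{ar<\rho<br\}$ is a bi-Lipschitz image of a half-annulus or half-ball.

Third,
$$G1_{Q_{8r}}\lesssim r^2\quad\text{on }\mathbb R^d.\tag{2.2}$$
Indeed, $B(z-re_d,\kappa r)\subset D^c$. By (F1), from any point of $\overline Q_{8r}$ the process leaves $D$ by time $r^2$ with probability at least $c>0$. The strong Markov property gives (2.2).

Fourth,
$$s\asymp G(x_0,\cdot)\ \text{ on }D\setminus B(x_0,2\delta),\qquad s\asymp_xG(x,\cdot)\ \text{ near }\partial D.\tag{2.3}$$
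Take a nonzero cutoff $\eta$ supported in $B=B(x_0,\delta)$. Then $L\eta\ge c-C1_B$ on $D$, while $GL\eta=-\eta=0$ on $D\setminus B$. Hence $s\lesssim G1_B\le s$ there, and Harnack's inequality gives the first claim. The second follows by replacing $x_0$ with $x$.

## 3. A boundary Harnack principle with two terms

Fix $z\in\partial D$ and $r\le r_0$. Let $U=D\cap Q_{8r}$ and define
$$g_r=r^{-2}G_U1_{F_{4r}},\qquad s_r=G_U1,\qquad\mathcal T_ru=\int_{Q_r^c}u(w)j(w-z)\,dw .$$

**Proposition 3.** *For $x\in D\cap Q_r$,*
$$\frac{s_r(x)}{\phi(r)}\lesssim g_r(x)\le\frac{s_r(x)}{r^2},\qquad\mathbb P_x(X_{\tau_U}\in D)\lesssim g_r(x).\tag{3.1}$$
*Moreover, for every $u\in\mathcal H(Q_{16r})$,*
$$u(x)\asymp u(A_r)\,g_r(x)+(\mathcal T_ru)\,s_r(x).\tag{3.2}$$

The exit estimate in (3.1) and its proof are adapted from [W, Proposition 3.4].

*Proof.* Write $F=F_{4r}$. Let $\eta$ be a cutoff at scale $r$ supported in $F$, with $\int\eta\gtrsim r^d$. Then $L\eta\ge c/\phi(r)-Cr^{-2}1_F$ on $U$, and $G_UL\eta(x)=0$ by Dynkin's formula. This proves the first inequality in (3.1). The second is trivial.

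Let $\chi$ be a cutoff at scale $r$ with $\chi=0$ on $Q_{3r}$ and $\chi=1$ off $Q_{5r}$. Then $L\chi\lesssim1/\phi(r)$ on $Q_{2r}$, $L\chi\le0$ off $Q_{5r}$, and $L\chi\lesssim r^{-2}$ in between. Since $G_U(x,\cdot)\in\mathcal H(\{r<\rho<8r\})$, (2.1) and Harnack's inequality give
$$G_U(x,\cdot)\lesssim G_U(x,A_{4r})\asymp r^{2-d}g_r(x)\quad\text{on }\{2r\le\rho\le5r\}.$$
Therefore
$$\mathbb P_x(X_{\tau_U}\in D)\le\mathbb E_x\chi(X_{\tau_U})=G_UL\chi(x)\lesssim s_r(x)/\phi(r)+g_r(x)\lesssim g_r(x).$$

For (3.2), note that $u\lesssim u(A_r)$ on $Q_{12r}$ and $u\asymp u(A_r)$ on $F$. Write $u(x)=\mathbb E_xu(X_{\tau_U})$. By (3.1), the event $\{X_{\tau_U}\in Q_{12r}\}$ contributes at most $Cu(A_r)g_r(x)$. By (F3), its complement contributes an amount comparable to $(\mathcal T_{12r}u)s_r(x)$.

By (2.2) and the strong Markov property, $g_r(x)\lesssim\mathbb P_x(X\text{ hits }F\text{ before }\tau_U)$. Stopping at $F$ thus gives $u(x)\gtrsim u(A_r)g_r(x)$.

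This proves (3.2) with $\mathcal T_{12r}$ in place of $\mathcal T_r$. Finally, $0\le\mathcal T_ru-\mathcal T_{12r}u\lesssim u(A_r)/\phi(r)$. By (3.1), this difference is absorbed in the first term. ∎

For a given $z$, put
$$r_l=2^{-l}r_0,\qquad a_l=s(A_{r_l}),\qquad T_n=\sum_{l=0}^n\frac{a_l}{\phi(r_l)},\qquad S_{k,n}=\sum_{l=k}^n\frac{r_l^2}{a_l}.$$
By (2.1), (2.3) and Harnack's inequality, $s\lesssim a_l$ on $Q_{2r_l}$ and $s\asymp a_l$ on $F_{r_l}\cup F_{4r_l}$. Also $a_{l+1}\asymp a_l$, $T_{n+1}\asymp T_n$ and $a_0\asymp T_0\asymp1$.

If $u\in\mathcal H(Q_{16r_k})$ and $l\ge k$, the integral of $u\,j(\cdot-z)$ over $Q_{2r_l}\setminus Q_{r_l}$ is comparable to $u(A_{r_l})/\phi(r_l)$. Hence
$$\mathcal T_{r_n}u\asymp\mathcal T_{r_k}u+\sum_{l=k}^n\frac{u(A_{r_l})}{\phi(r_l)},\qquad n\ge k.\tag{3.3}$$
Applying (3.2) and (3.3) to $G(x_0,\cdot)$ gives
$$s(y)\asymp a_l\,g_{r_l}(y)+T_l\,s_{r_l}(y),\qquad y\in D\cap Q_{r_l}.\tag{3.4}$$
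By (2.3) and (3.3), $P_z$ is finite on $D$ if $T_\infty<\infty$, and identically infinite on $D$ otherwise.

## 4. Comparison with the classical torsion function

In $D\cap B(z,4r)$, the function $\sigma$ is the sum of the torsion function of that set, which is $O(r^2)$, and a nonnegative $\Delta$-harmonic function. Also $\sigma\gtrsim r^2$ on $F_r$. The classical Carleson and Harnack inequalities therefore give
$$r^2\lesssim\sigma(z,2r)\lesssim\inf_{F_r}\sigma\le\sigma(z,r).\tag{4.1}$$
Put $\sigma_l=\sigma(z,r_l)$ and $I_n=\sum_{l=0}^n\sigma_l/\phi(r_l)$. By (4.1),
$$I_n\asymp1+I(z;r_{n+1}),\qquad\sum_{l=k}^n r_l^2/\sigma_l\asymp J(z;r_{n+1},r_k).\tag{4.2}$$

**Proposition 4.** *Uniformly in $z$ and $n$,*
$$\sigma_n\lesssim a_n\lesssim T_n\sigma_n,\qquad I_n\lesssim T_n\lesssim e^{CI_n}.$$

*Proof.* Suppose that $0\le v\in C_c^\infty$ and $\Delta v\ge-b$ on $B(x,\ell)$, where $b\ge0$. For $t<\ell$, the mean of $v$ over $\partial B(x,t)$ is at least $v(x)-bt^2/(2d)$. Since $j$ is radial, it follows that
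$$Nv(x)\ge-C\,\frac{b\ell^2+v(x)}{\phi(\ell)}.\tag{4.3}$$
Below, a subscript $\varepsilon$ denotes mollification.

*Lower bound for $a_n$.* We have $\Delta\sigma\ge-1$ in distributions on $\mathbb R^d$. By (4.3) with $\ell=1$, $L\sigma_\varepsilon\ge-C$. Dynkin's formula gives $\sigma_\varepsilon\le\sup_{D^c}\sigma_\varepsilon+Cs$. Letting $\varepsilon\to0$ yields $\sigma\lesssim s$, so $\sigma_n\lesssim a_n$.

*Upper bound for $a_n$.* Let $r=r_n$ and $f=1_{F_r}$. Let $v$ be the classical Green potential of $f$ in $D$, extended by zero. Then $\Delta v=\omega-f$ on $\mathbb R^d$, where $\omega$ is a finite positive measure on $\partial D$. By symmetry and (4.1),
$$\int v=\int_{F_r}\sigma\asymp r^d\sigma_n\gtrsim r^{d+2}.$$
Dynkin's formula gives $G(-Lv_\varepsilon)\le v_\varepsilon$. Integrating over $D$, we get
$$\int sf_\varepsilon\le\int v+\int s\,\omega_\varepsilon+\int s\,Nv_\varepsilon .\tag{4.4}$$
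Here $\int s\,\omega_\varepsilon\to0$, because $s$ is continuous and vanishes on $\partial D$.

Put $\ell(x)=(|x-z|+r)/4$. For small $\varepsilon$, $f_\varepsilon$ is supported in $B(z,2r)$. The ball $B(x,\ell(x))$ meets $B(z,2r)$ only if $|x-z|<3r$. So (4.3) gives
$$Nv_\varepsilon+E_\varepsilon\ge0,\qquad\text{where }E_\varepsilon=C\,\frac{v_\varepsilon+r^21_{B(z,3r)}}{\phi(\ell)}.$$

We now majorise $s$ by a smooth function. For $l<n$, let $\chi_l$ be a cutoff at scale $r_l$ that equals $0$ on $Q_{r_l/4}$ and $1$ off $Q_{r_l/2}$. Let $\chi_n\equiv1$. For a large constant $C$, the function $W=C\sum_{l=0}^na_l\chi_l$ satisfies $W\ge s$. Since $\ell\gtrsim r_l$ on the support of $\chi_l$, we also have
$$|NW|+W/\phi(\ell)\lesssim T_n .$$
Using the positivity of $Nv_\varepsilon+E_\varepsilon$ and the symmetry of $N$,
$$\int s\,Nv_\varepsilon\le\int W(Nv_\varepsilon+E_\varepsilon)=\int v_\varepsilon NW+\int WE_\varepsilon\lesssim T_n\Big(\int v+r^{d+2}\Big).$$
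Letting $\varepsilon\to0$ in (4.4) gives $r^da_n\lesssim T_nr^d\sigma_n$.

*Bounds for $T_n$.* The inequality $I_n\lesssim T_n$ follows from $\sigma_l\lesssim a_l$. Since $T_n\asymp T_{n-1}$, the upper bound for $a_n$ gives
$$T_n=T_{n-1}+a_n/\phi(r_n)\le T_{n-1}\big(1+C\sigma_n/\phi(r_n)\big).$$
Iterating proves $T_n\lesssim e^{CI_n}$. ∎

Thus $T_n$ is bounded exactly when $I_n$ is, and in that case $a_l$ and $\sigma_l$ are comparable for $l\le n$. With (4.2), this gives three facts.

- $T_\infty<\infty$ if and only if $I(z)<\infty$.
- If $I(z)<\infty$, then $S_{0,\infty}<\infty$ if and only if $J(z)<\infty$.
- Condition (C) is equivalent to the following discrete condition. (Enlarge $[\varepsilon_i,\varepsilon_i']$ to have dyadic endpoints.)

**(C′)** There are $\zeta_i\in\partial D$ with $\zeta_i\to z$, and $n_i\ge k_i\to\infty$, such that $\sup_iT_{n_i}(\zeta_i)<\infty$ and $\inf_iS_{k_i,n_i}(\zeta_i)>0$.

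## 5. Occupation measures and their limits

For $y\in D$ put
$$u_y(x)=G(x,y)/s(y),\qquad m_y(dx)=u_y(x)\,dx .$$
Each $m_y$ is a probability measure on $\overline D$, and $M(\cdot,y)=u_y/u_y(x_0)$.

**Lemma 5.** *Let $1\le k\le n$ and $y\in D\cap Q_{r_n}$. Then*
$$m_y(Q_{8r_k})\gtrsim\min\{S_{k,n},\,1/T_n\},\tag{5.1}$$
$$m_y(Q_{4r_k})\lesssim S_{k,n}+\min\{1/T_n,\ r_n^2/s(y)\}.\tag{5.2}$$
*The bound (5.2) also holds for $n=k-1$, with $S_{k,k-1}=0$.*

*Proof.* Divide (3.4) by $s(y)$. For $k\le l\le n$ this gives
$$1\lesssim\frac{a_l}{r_l^2}\,m_y(F_{4r_l})+T_n\,m_y(Q_{8r_k}).$$
So either $m_y(Q_{8r_k})\gtrsim1/T_n$, or $m_y(F_{4r_l})\gtrsim r_l^2/a_l$ for all these $l$. The balls $F_{4r_l}$ are disjoint subsets of $Q_{8r_k}$, and (5.1) follows.

For $k\le l\le n$, apply (2.1) to $G(y,\cdot)$ on $\{r_l<\rho<8r_l\}$. Then use (2.2) and the strong Markov property:
$$G1_{Q_{4r_l}\setminus Q_{2r_l}}(y)\lesssim G1_{F_{4r_l}}(y)\lesssim r_l^2\,\mathbb P_y(X\text{ hits }F_{4r_l}\text{ before }\tau_D)\lesssim\frac{r_l^2s(y)}{a_l}.$$
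Summing gives $m_y(Q_{4r_k}\setminus Q_{2r_n})\lesssim S_{k,n}$.

It remains to treat $Q_{2r_n}$. By (2.2), $G1_{Q_{2r_n}}(y)\lesssim r_n^2$. With $U=D\cap Q_{8r_n}$, (2.2), (3.1) and (3.4) also give
$$G1_{Q_{2r_n}}(y)\le s_{r_n}(y)+Cr_n^2\,\mathbb P_y(X_{\tau_U}\in D)\lesssim s_{r_n}(y)\lesssim s(y)/T_n .$$
This proves (5.2). ∎

We next identify the limits of $m_y$. We claim that
$$u_y(x)\le C_\varepsilon\,s(x)\qquad\text{whenever }|x-y|\ge\varepsilon.\tag{5.3}$$
Choose $r=r(\varepsilon)$ so that all the sets $Q_{16r}(\zeta)$, $\zeta\in\partial D$, have diameter less than $\varepsilon$. Suppose first that $x\in Q_r(\zeta)$ for some $\zeta$. Since $\int u_y=1$, both $u_y(A_r)$ (by Harnack's inequality) and $\mathcal T_ru_y$ are at most $C_\varepsilon$. So (3.1) and (3.2) give (5.3). The remaining points $x$ lie in a compact subset of $D$, where Harnack's inequality suffices.

Let $\mathcal W_z$ be the set of weak limit points of $m_y$ as $y\to z$. By (5.3) and equicontinuity, every sequence $y_i\to z$ has a subsequence along which
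$$u_{y_i}\to u\ \text{ locally uniformly in }D,\qquad m_{y_i}\to m=u\,dx+\theta\,\delta_z\ \text{ weakly}.$$
We write $u=u_m$ and $\theta=\theta_m$, and set $u_m=0$ off $D$. By (2.3), $u_m>0$ in $D$ and $u_m(x_0)\asymp1$. Therefore
$$\mathcal M_z=\{u_m/u_m(x_0):m\in\mathcal W_z\}\ne\emptyset .$$

**Lemma 6.** *Let $m\in\mathcal W_z$. If $\theta_m=0$, then $u_m\in H_z$. If $\theta_m>0$, then $P_z$ is finite and $u_m-\theta_mP_z\in H_z$.*

*Proof.* Let $x\in V\Subset D$. For large $i$ we have $u_{y_i}(x)=\mathbb E_xu_{y_i}(X_{\tau_V})$. Split this expectation with a continuous function that equals $1$ near $z$ and $0$ near $\overline V$. Away from $z$, use (5.3) and bounded convergence. Near $z$, the exit law has a continuous density by (F3), so weak convergence applies. In the limit,
$$u_m(x)=\mathbb E_xu_m(X_{\tau_V})+\theta_mG_V[j(\cdot-z)](x).\tag{5.4}$$
If $\theta_m=0$, this says that $u_m$ is harmonic.

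If $\theta_m>0$, letting $V\uparrow D$ gives $\theta_mP_z\le u_m$. By the strong Markov property, $\theta_mP_z$ also satisfies (5.4). So the difference is nonnegative and harmonic.

In both cases, continuous vanishing on $\partial D\setminus\{z\}$ follows from (5.3). ∎

The potential $P_z$ also appears, for $\Delta^{\alpha/2}$, as the Martin kernel at the inaccessible points of [BKK1].

Distinct fibres are disjoint. Indeed, shrinking $V$ in (5.4) recovers $\theta_mj(\cdot-z)$ from $u_m$, and this determines $z$ if $\theta_m>0$. If $\theta_m=0$, use that $H_z\cap H_{z'}=\{0\}$ for $z\neq z'$, by the maximum principle.

**Proposition 7.** *Some $m\in\mathcal W_z$ has $\theta_m>0$ if and only if (C) holds at $z$.*

*Proof.* Assume (C′) and pick $y_i\in D\cap Q_{r_{n_i}}(\zeta_i)$. By (5.1), $m_{y_i}(Q_{8r_{k_i}}(\zeta_i))\ge c>0$. These sets shrink to $z$, so every limit point of $m_{y_i}$ has an atom at $z$.

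Conversely, let $y_i\to z$ and $m_{y_i}\to m$ with $\theta=\theta_m>0$. Let $\zeta_i$ be a boundary point nearest to $y_i$, and use it as the base point below. Let $n_i^*$ be the largest $n$ with $y_i\in Q_{r_n}$. Then $n_i^*\to\infty$, and $s(y_i)\asymp a_{n_i^*}$ by (2.3) and a Harnack chain.

For fixed $k$, the sets $Q_{4r_k}(\zeta_i)$ eventually contain a fixed neighbourhood of $z$. So we can choose $k_i\to\infty$, with $k_i\le n_i^*$, such that $m_{y_i}(Q_{4r_{k_i}})\ge\theta/2$ for large $i$. By (5.2) there is $c>0$, independent of $i$, such that
$$S_{k_i,n_i^*}\ge2c,\qquad S_{k_i,n}+1/T_n\ge2c\quad\text{for }k_i-1\le n\le n_i^* .$$
Let $n_i$ be the first $n\ge k_i$ with $S_{k_i,n}\ge c$. Then $S_{k_i,n_i-1}<c$, so $T_{n_i}\lesssim T_{n_i-1}\le1/c$. This is (C′). ∎

## 6. Representation and uniqueness

Let $\Xi_0=\{(z,m):z\in\partial D,\ m\in\mathcal W_z,\ \theta_m=0\}$. The corresponding functions $u_m$ are harmonic and, by (5.3), locally uniformly bounded. By equicontinuity, $u_m(x)$ is jointly continuous on $\Xi_0\times D$.

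**Lemma 8.** *Let $h\ge0$ be harmonic in $D$ and zero off $D$. Then $h=\int_{\Xi_0}u_m\,\nu(dz,dm)$ for some finite measure $\nu$. For any such $\nu$, the image of $u_m(x_0)\,\nu(dz,dm)$ under $(z,m)\mapsto z$ is determined by $h$. If $h\in H_{z'}$, this image is $h(x_0)\delta_{z'}$.*

*Proof.* We use Martin's approximation by potentials. By (F3), $h(x_0)\gtrsim\int_{D\setminus B(x_0,2\delta)}h$, so $h\in L^1$.

Let $P_t^D$ be the semigroup of $X$ killed on leaving $D$. Harmonicity gives $\mathbb E_x[h(X_t);t<\tau_V]\le h(x)$ for $V\Subset D$, so $P^D_th\le h$. Put $f_t=(h-P_t^Dh)/t\ge0$. Since $P^D_ah\to0$ uniformly as $a\to\infty$ by (F1),
$$Gf_t=\frac1t\int_0^tP^D_ah\,da\ \longrightarrow\ h\quad\text{in }L^1\text{ as }t\to0 .$$
The measures $\nu_t=sf_t\,dy$ have mass at most $\|h\|_1$, and $\int m_y\,\nu_t(dy)=Gf_t\,dx$.

Regard $\nu_t$ as a measure on the closure $\Xi$ of $\{(y,m_y):y\in D\}$ in the compact space $\overline D\times\mathrm{Prob}(\overline D)$. Any weak limit point $\nu$ as $t\to0$ satisfies
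$$h\,dx=\int_\Xi m\,\nu(dy,dm).\tag{6.1}$$

Let $\psi\in C_c^\infty(D)$. By Dynkin's formula and continuity, $\int L\psi\,dm=-\psi(y)/s(y)$ for $(y,m)\in\Xi$, where the right side is read as $0$ on $\partial D$. On the other hand, $\int hL\psi=0$. Indeed, by translation invariance the mollifications of $h$ are harmonic near $\operatorname{supp}\psi$, so $L$ annihilates them there. Since $\psi$ is arbitrary, $\nu$ is carried by $\{y\in\partial D\}$.

Evaluating (6.1) on the set $\partial D$ now gives $\int\theta_m\,d\nu=0$. So $\nu$ is carried by $\Xi_0$. Thus $h=\int u_m\,d\nu$ almost everywhere, and everywhere by continuity.

Finally, let $V_n\Subset D$ increase to $D$. If $u\in H_z$, the measure $u(w)\,\mathbb P_{x_0}(X_{\tau_{V_n}}\in dw)$ has total mass $u(x_0)$. Its mass outside any neighbourhood of $z$ tends to zero, since $u$ vanishes continuously on $\partial D\setminus\{z\}$. Hence it converges weakly to $u(x_0)\delta_z$.

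By dominated convergence, $h(w)\,\mathbb P_{x_0}(X_{\tau_{V_n}}\in dw)$ converges weakly to the image measure in the statement. This proves the last two claims. ∎

**Proposition 9.** *Any two nonzero elements of $H_z$ are proportional.*

*Proof.* We first show that, with a constant independent of $x\in D$,
$$\frac{u_m(x)}{u_m(x_0)}\asymp\frac{u_{m'}(x)}{u_{m'}(x_0)}\qquad\text{for }m,m'\in\mathcal W_z\text{ with }\theta_m=\theta_{m'}=0.\tag{6.2}$$
Fix $x$. Put $v=G(x,\cdot)$ and $v_0=G(x_0,\cdot)$, and choose $k$ with $v,v_0\in\mathcal H(Q_{16r_k})$.

*Case $T_\infty<\infty$.* Let $y_i\to z$ with $m_{y_i}\to m$. For $x'\in\{x,x_0\}$, $r\le r_k$ and large $i$, (3.2) gives
$$u_{y_i}(x')\asymp G(x',A_r)\frac{g_r(y_i)}{s(y_i)}+\mathcal T_r\big(G(x',\cdot)\big)\frac{s_r(y_i)}{s(y_i)} .$$
The last term is at most $P_z(x')\,m_{y_i}(Q_{8r})$. Its upper limit in $i$ is at most $P_z(x')\,m(\overline Q_{8r})$, which tends to $0$ with $r$ because $\theta_m=0$.

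Since $u_m(x')>0$, this term can be absorbed for small $r$. Hence $u_m(x)/u_m(x_0)\asymp v(A_r)/v_0(A_r)$ for *all* sufficiently small $r$. Only the threshold for $r$ depends on $x$ and $m$. The same holds for $m'$, and (6.2) follows.

*Case $T_\infty=\infty$.* For $n\ge k$, let $q_n=v(A_{r_n})/v_0(A_{r_n})$. Let $\bar q_n$ be the right side of (3.3) for $v$, divided by the right side of (3.3) for $v_0$.

By (2.3), $q_n$ stays between two positive constants depending on $x$. The denominators of $\bar q_n$ tend to infinity, so the Stolz–Cesàro theorem gives
$$\liminf q_n\le\liminf\bar q_n\le\limsup\bar q_n\le\limsup q_n .$$
Thus $q_n/\bar q_n\ge1/2$ for some $n$, and $q_n/\bar q_n\le2$ for some $n$. By Harnack's inequality, consecutive values of $q_n/\bar q_n$ are comparable, with a constant independent of $x$. So there is an $n$ with $q_n\asymp\bar q_n$, again with a constant independent of $x$.

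At this scale, (3.2) and (3.3) give $v/v_0\asymp q_n$ throughout $D\cap Q_{r_n}$. Both sides of (6.2) are therefore comparable to $q_n$.

*Conclusion.* Let $h_1,h_2\in H_z$ with $h_1(x_0)=h_2(x_0)=1$. By Lemma 8, both are mixtures of the functions in (6.2), so $h_1\asymp h_2$. Put $\lambda=\inf_Dh_1/h_2$. Then $h_1-\lambda h_2\in H_z$. If this function were nonzero, it would be positive in $D$ by Harnack's inequality, and so it would dominate a positive multiple of $h_2$. That contradicts the definition of $\lambda$. ∎

## 7. Proof of Theorem 1

By Lemmas 6 and 8, $H_z\ne\{0\}$ if and only if some $m\in\mathcal W_z$ has $\theta_m=0$. In that case Proposition 9 defines $K_z$. We prove parts 1 and 2 together.

**(a)** Suppose $I(z)=\infty$. Then $P_z\equiv\infty$ on $D$, so Lemma 6 gives $\theta_m=0$ for all $m\in\mathcal W_z$. Hence $\mathcal M_z=\{K_z\}$.

**(b)** Suppose $I(z)<\infty$ and $J(z)=\infty$. Then $T_\infty<\infty$ and $S_{k,\infty}=\infty$ for every $k$. By (5.1),
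$$\liminf_{y\to z}m_y(Q_{8r_k})\ge c/T_\infty\quad\text{for every }k .$$
So $\theta_m\ge c/T_\infty$ for all $m\in\mathcal W_z$. Therefore $H_z=\{0\}$, and Lemma 6 gives $\mathcal M_z=\{\bar P_z\}$.

**(c)** Suppose $I(z)<\infty$ and $J(z)<\infty$, so that $S_{0,\infty}<\infty$. Let $y\to z$ with $|y-z|\le b\operatorname{dist}(y,\partial D)$, and let $n$ be the largest index with $y\in Q_{r_n}$. Then $s(y)\asymp_ba_n$. For $n\ge k$, (5.2) gives $m_y(Q_{4r_k})\lesssim_bS_{k,\infty}$, which tends to $0$ as $k\to\infty$. So nontangential limit points have no atom. Hence $K_z$ exists and is the nontangential limit of $M(\cdot,y)$.

By Lemma 6, $\mathcal M_z$ lies in the segment joining $K_z$ to $\bar P_z$. Choose $x_1\in D$ with $K_z(x_1)\ne\bar P_z(x_1)$. Near $z$, the function $M(x_1,\cdot)$ is continuous and bounded, and the sets $D\cap Q_r$ are connected. Its cluster set at $z$ is therefore a compact interval. So $\mathcal M_z$ is a closed subsegment containing $K_z$. By Proposition 7, it is nondegenerate exactly when (C) holds.

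**Part 3.** Put $f(y)=\int_{D^c}u(w)j(y-w)\,dw$ for $y\in D$. By (F3), for $x\in V\Subset D$,
$$u(x)=\mathbb E_x[(u1_D)(X_{\tau_V})]+G_Vf(x).$$
Hence $Gf\le u$, and $h=(u-Gf)1_D$ is nonnegative and harmonic in $D$.

On $\Xi_0$ we have $u_m=K_z/\int K_z$. So the Borel set $\Xi_0$ projects injectively onto the set of non-exceptional points. By the Lusin–Souslin theorem, that set and the map $z\mapsto K_z$ are Borel. Since $u_m(x_0)\asymp1$, Lemma 8 applied to $h$ gives both existence and uniqueness of $\mu$. ∎

## 8. Proof of Theorem 2

Let $\Gamma\ne\mathbb R^d$ be an open convex cone with vertex $0$. Let $h_\Gamma$ be its positive homogeneous $\Delta$-harmonic function vanishing on $\partial\Gamma$, and let $p=p(\Gamma)$ be its degree. Then $p(p+d-2)$ is the first Dirichlet eigenvalue of $\Gamma\cap S^{d-1}$. So $p\ge2$ exactly when this eigenvalue is at least $2d$.

**Lemma 10.** *Let $\zeta\in\partial D$ and $0<r\le R$.*

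1. *If $\zeta+(\Gamma\cap B(0,R))\subset D$, then $\sigma(\zeta,r)\ge c_{\Gamma,R}\,r^p$.*
2. *If $D\cap B(\zeta,R)\subset\zeta+\Gamma$, then*
$$\sigma(\zeta,r)\le C_\Gamma\,r^p\Big(R^{-p}\sigma(\zeta,R)+\int_r^{2R}t^{1-p}dt\Big).$$
*If moreover $p\ge2$, then $\zeta$ is exceptional.*

*Proof.* Take $\zeta=0$. For part 1, compare $\sigma$ in $\Gamma\cap B(0,R)$ with $(R^2-|x|^2)h_\Gamma$. The negative Laplacian of this function is $(2d+4p)h_\Gamma$, which is bounded there.

For part 2, recall that $\sigma$ is the mean Brownian exit time from $D$. By the classical BHP, Brownian motion started in $B(0,r)$ reaches $\partial B(0,t)$ before leaving $\Gamma$ with probability at most $C_\Gamma(r/t)^p$. It then takes mean time $O(t^2)$ to reach $\partial B(0,2t)$. After it reaches $\partial B(0,R)$, its mean remaining lifetime is at most $\sigma(0,R)$. Summing over $t=2^kr\le R$ gives the bound.

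If $p\ge2$, we get $\sigma(\zeta,r)=O(r^2\log(1/r))$ as $r\to0$. So $I(\zeta)<\infty$ and $J(\zeta)=\infty$. ∎

**Convex domains.** Let $\Gamma_z=\bigcup_{t>0}t(D-z)$ be the tangent cone. If $p(\Gamma_z)\ge2$, then $z$ is exceptional by Lemma 10, and its fibre is a point.

Suppose $p(\Gamma_z)<2$. Choose an open convex cone $\Gamma'$ with $\overline{\Gamma'}\cap S^{d-1}\subset\Gamma_z$ and $p'=p(\Gamma')<2$. By compactness, $z+R(\overline{\Gamma'}\cap S^{d-1})\subset D$ for some $R>0$. The same inclusion holds with $z$ replaced by any $\zeta\in\partial D$ near $z$. By convexity, $\zeta+(\Gamma'\cap B(0,R))\subset D$ for these $\zeta$.

Lemma 10 gives $J(\zeta;0,\varepsilon)\le C\varepsilon^{2-p'}$ for $\varepsilon\le R$, uniformly in $\zeta$ near $z$. So $z$ is not exceptional and (C) fails. Hence $\mathcal M_z=\{K_z\}$.

For a cube, the tangent cone at a point outside the open faces lies in a quarter-space, where $h_\Gamma=x_1x_2$ and $p=2$. On the open faces, $p=1$.

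**A non-Euclidean Martin boundary.** Let $\Gamma_\lambda=\{x_d>\lambda|\tilde x|\}$. Its exponent $p(\lambda)$ is continuous and strictly increasing in $\lambda$. It equals $2$ at $\lambda_*=(d-1)^{-1/2}\le1$, where the harmonic function is $(d-1)x_d^2-|\tilde x|^2$.

Choose $0<\lambda_1<\lambda_2<\lambda_*$ with $q:=p(\lambda_1)>\beta_2$. Fix a unit vector $e\in\mathbb R^{d-1}$ and put
$$\zeta_i=2^{-i}(e,\lambda_1),\qquad\Omega=\Gamma_{\lambda_2}\cup\bigcup_{i\in\mathbb Z}(\zeta_i+\Gamma_3),\qquad D=\Omega\cap\{|\tilde x|<2,\ x_d<10\}.$$
Thus $\Omega$ is a cone with narrow teeth accumulating at its vertex. It is the epigraph of a $3$-Lipschitz function, and $D$ is a bounded Lipschitz domain. By convexity of $\Gamma_{\lambda_1}$, we have $\Gamma_{\lambda_2}\subset\Omega\subset\Gamma_{\lambda_1}$. Lemma 10 gives
$$r^{p(\lambda_2)}\lesssim\sigma(0,r)\lesssim r^q,\qquad r\le1 .$$
Since $\beta_2<q<p(\lambda_2)<2$, the origin is of type (c).

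We have $\zeta_0\notin\overline{\Gamma}_{\lambda_2}$ and $\pm(e,\lambda_1)\notin\overline\Gamma_3$. So $\zeta_0$ is at positive distance from the union of $\Gamma_{\lambda_2}$ and all the other teeth. By dilation invariance of $\Omega$, there is $c\in(0,1)$ such that
$$D\cap B(\zeta_i,c2^{-i})\subset\zeta_i+\Gamma_3\subset\zeta_i+\Gamma_{\lambda_1},\qquad i\ge1 .$$
By Lemma 10, each $\zeta_i$ with $i\ge1$ is an exceptional boundary point. Hence $\mathcal M_{\zeta_i}=\{\bar P_{\zeta_i}\}$.

Moreover, $\sigma(\zeta_i,r)\lesssim r^q$ uniformly in $i\ge1$ and $r\le1$. For $r\ge c2^{-i}$, this follows from $\sigma(\zeta_i,r)\le\sigma(0,Cr)$. For smaller $r$, apply Lemma 10(2) with $\Gamma_{\lambda_1}$ and $R=c2^{-i}$.

It follows that $\sup_iI(\zeta_i)<\infty$. Proposition 4 then gives $s(w)\lesssim|w-\zeta_i|^q$, uniformly in $i$. For fixed $x\in D$, large $i$, and $w$ near $0$, (2.3) yields
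$$G(x,w)\,j(w-\zeta_i)\lesssim_x|w-\zeta_i|^{q-\beta_2-d}.$$
These functions of $w$ are uniformly integrable, because $q>\beta_2$. Therefore $P_{\zeta_i}(x)\to P_0(x)$ for every $x\in D$.

A diagonal choice of points $y_i\in D$ close to $\zeta_i$ now shows that $\bar P_0\in\mathcal M_0$. By Theorem 1, the fibre over $0$ is the whole segment from $K_0$ to $\bar P_0$. ∎

## References

[B] K. Bogdan, Representation of α-harmonic functions in Lipschitz domains, *Hiroshima Math. J.* 29 (1999).

[BKK1] K. Bogdan, T. Kulczycki, M. Kwaśnicki, Estimates and structure of α-harmonic functions, *Probab. Theory Related Fields* 140 (2008).

[BKK2] K. Bogdan, T. Kumagai, M. Kwaśnicki, Boundary Harnack inequality for Markov processes with jumps, *Trans. Amer. Math. Soc.* 367 (2015).

[CK] Z.-Q. Chen, T. Kumagai, A priori Hölder estimate, parabolic Harnack principle and heat kernel estimates for diffusions with jumps, *Rev. Mat. Iberoam.* 26 (2010).

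[CKSV1] Z.-Q. Chen, P. Kim, R. Song, Z. Vondraček, Sharp Green function estimates for Δ+Δ^{α/2} in C^{1,1} open sets and their applications, *Illinois J. Math.* 54 (2010).

[CKSV2] Z.-Q. Chen, P. Kim, R. Song, Z. Vondraček, Boundary Harnack principle for Δ+Δ^{α/2}, *Trans. Amer. Math. Soc.* 364 (2012).

[CS] Z.-Q. Chen, R. Song, Martin boundary and integral representation for harmonic functions of symmetric stable processes, *J. Funct. Anal.* 159 (1998).

[CW1] Z.-Q. Chen, J.-M. Wang, Boundary Harnack principle for non-local operators on metric measure spaces, arXiv:2312.02455.

[CW2] Z.-Q. Chen, J.-M. Wang, Boundary Harnack principle for diffusion with jumps on metric measure spaces, arXiv:2608.13976.

[HW] R. Hunt, R. Wheeden, Positive harmonic functions on Lipschitz domains, *Trans. Amer. Math. Soc.* 147 (1970).

[JK] T. Juszczyszyn, M. Kwaśnicki, Martin kernels for Markov processes with jumps, arXiv:1509.05677.

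[KSV] P. Kim, R. Song, Z. Vondraček, Potential theory of subordinate Brownian motions with Gaussian components, *Stochastic Process. Appl.* 123 (2013).

[LZ] J. Liang, C. Zhang, Boundary Harnack principle for a mixed order elliptic equation in a Lipschitz epigraph, arXiv:2612.12585.

[W] J.-M. Wang, Dirichlet heat kernel estimates for isotropic Lévy processes with Gaussian components in Lipschitz open sets, arXiv:2503.12128.
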